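\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}_\alpha}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\bf\Large Fractional elliptic equations with gradient nonlinearity\\[2mm]
and measure data: a short existence proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give short existence proofs for $(-\Delta)^\alpha u+\epsilon g(|\nabla u|)=\nu$ in a bounded $C^2$ domain $\Omega$, with $u=0$ in $\Omega^c$ and $\alpha\in(1/2,1)$. For $\epsilon=1$ the proof rests on one interior estimate and one test function. It applies to every nonnegative measure that integrates $\mathrm{dist}(\cdot,\Omega^c)^\alpha$, provided the nondecreasing envelope of $g$ is subcritical. For nondecreasing $g$ this contains the theorem of Chen and V\'eron. They state their theorem without monotonicity, and we show that it is false in that generality. Their theorem for $\epsilon=-1$ follows, exactly as stated, from one application of Schauder's theorem.
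\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Omega$ is a bounded $C^2$ domain of $\R^N$ with $N\ge2$, $\alpha\in(1/2,1)$, and $g:\R_+\to\R_+$ is continuous. We consider the problem
\begin{equation}\label{P}
\begin{aligned}
(-\Delta)^\alpha u+\epsilon g(|\nabla u|)&=\nu &&\text{in }\Omega,\\
u&=0 &&\text{in }\Omega^c,
\end{aligned}
\end{equation}
with absorption ($\epsilon=1$) or with a source ($\epsilon=-1$). We write $L=(-\Delta)^\alpha$, so that
$$Lu(x)=\lim_{\varepsilon\to0^+}L_\varepsilon u(x),\qquad
L_\varepsilon u(x)=\int_{|z-x|>\varepsilon}\frac{u(x)-u(z)}{|x-z|^{N+2\alpha}}\,dz.$$
With $\rho(x)=\mathrm{dist}(x,\Omega^c)$, the space $\M(\Omega,\rho^\beta)$ consists of the Radon measures in $\Omega$ with finite norm $\int_\Omega\rho^\beta d|\nu|$, and $\M_+(\Omega,\rho^\beta)$ is its positive cone. The Green kernel of $L$ in $\Omega$ is $G$, and $\G[\nu]=\int_\Omega G(\cdot,y)\,d\nu(y)$.

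For $-\Delta u+h(u)=\nu$, B\'enilan and Brezis \cite{BB} introduced the scheme that is still in use: solve approximate problems, bound the solutions in a Marcinkiewicz space, and deduce that the nonlinear terms are uniformly integrable. Gradient terms were treated in \cite{NV,BGV}, and the equation $Lu+h(u)=\nu$ in \cite{CV2}. Problem (\ref{P}) was first studied by Chen and V\'eron \cite{CV}. The later papers \cite{AP,AOP,DOS} deal with comparison, regularity and larger powers of the gradient. Like \cite{CV}, they rely on global gradient estimates for the Green operator. We use the notion of solution from \cite{CV}.

\begin{definition}
Let $\X$ be the set of $\xi\in C(\R^N)$ supported in $\bar\Omega$ such that $L\xi$ exists everywhere in $\Omega$ and is bounded there, and such that the functions $|L_\varepsilon\xi|$, for small $\varepsilon$, have a common majorant in $L^1(\Omega,\rho^\alpha dx)$. A weak solution of (\ref{P}) is a function $u\in L^1(\Omega)\cap W^{1,1}_{loc}(\Omega)$ with $g(|\nabla u|)\in L^1(\Omega,\rho^\alpha dx)$ and
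$$\int_\Omega\big[uL\xi+\epsilon g(|\nabla u|)\xi\big]dx=\int_\Omega\xi\,d\nu\qquad\text{for all }\xi\in\X.$$
\end{definition}

The relevant exponents are
$$p^*=\frac N{N-2\alpha+1},\qquad p^*_\beta=\frac N{N-2\alpha+1+\beta}.$$
Theorem 1.1 of \cite{CV} asserts that if $\epsilon=1$, $g(0)=0$ and
\begin{equation}\label{old}
\int_1^\infty g(s)s^{-1-p^*}ds<\infty,
\end{equation}
then (\ref{P}) has a weak solution with $0\le u\le\G[\nu]$ for each $\nu\in\M_+(\Omega,\rho^\beta)$, $0\le\beta<2\alpha-1$. The proof given there tacitly takes $g$ to be nondecreasing: it passes from $\omega(s)\le cs^{-p^*}$ to $\int\omega\,dg\le c\int s^{-p^*}dg$. We work with the envelope $\tilde g(s)=\max_{[0,s]}g$.

\begin{teo}\label{T1}
Let $\epsilon=1$, $g(0)=0$ and
\begin{equation}\label{H}
\int_1^\infty\tilde g(s)s^{-1-p^*}ds<\infty.
\end{equation}
For every $\nu\in\M_+(\Omega,\rho^\alpha)$, problem (\ref{P}) has a weak solution $u$ with $0\le u\le\G[\nu]$.
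\end{teo}

When $g$ is nondecreasing, (\ref{H}) is (\ref{old}). We then recover the theorem of \cite{CV}, with the range $\beta<2\alpha-1$ enlarged to $\beta\le\alpha$. For general $g$, condition (\ref{H}) is stronger than (\ref{old}), and Theorem \ref{T3} below shows that (\ref{old}) is not sufficient.

In the source case we prove Theorem 1.2 of \cite{CV} with no change of hypotheses.

\begin{teo}\label{T2}
Let $\epsilon=-1$, $0\le\beta<2\alpha-1$ and $\nu\in\M_+(\Omega,\rho^\beta)$. Suppose that $g(s)\le c_1s^p+\sigma_0$ on $\R_+$, with $c_1,\sigma_0>0$, and that one of the following holds:\smallskip

\noindent (i) $0<p<1$;\smallskip

\noindent (ii) $p=1$, with $c_1$ sufficiently small;\smallskip

\noindent (iii) $1<p<p^*_\beta$, with $\sigma_0$ and $\norm\nu_{\M(\Omega,\rho^\beta)}$ sufficiently small.\smallskip

\noindent Then (\ref{P}) has a weak solution $u\ge\G[\nu]\ge0$.
\end{teo}

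The last result explains the envelope in (\ref{H}).

\begin{teo}\label{T3}
Let $\epsilon=1$, $g(0)=0$ and $\limsup_{s\to\infty}g(s)s^{-p^*}=\infty$. There is a probability measure $\nu$, compactly supported in $\Omega$, for which (\ref{P}) has no nonnegative weak solution.
\end{teo}

For example,
$$g(s)=\sum_{n\ge1}2^n\big(1-4^n|s-n|\big)^+$$
is continuous, vanishes at $0$ and has integral $1$, so it satisfies (\ref{old}). Since $g(n)=2^n$, Theorem \ref{T3} applies. Hence \cite[Theorem 1.1]{CV}, read literally, is false for every $\Omega$, $\alpha$ and $\beta$. Note that (\ref{H}) allows $g(s)=O(s^{p^*}(\log s)^{-2})$, while Theorem \ref{T3} makes $g(s)=O(s^{p^*})$ necessary. We do not decide the case of a non-monotone $g=O(s^{p^*})$ that satisfies (\ref{old}) but not (\ref{H}). For the powers $s^p$ with $p>p^*$, nonexistence was shown in \cite{AOP}.

Our proof of Theorem \ref{T1} keeps the scheme of \cite{BB} but estimates gradients only in the interior, where a potential is a convolution plus a smooth function. Near the boundary, the sign of the absorption is enough. This removes from the argument of \cite{CV} the gradient bounds for $G$, the weighted Marcinkiewicz estimate, the fractional Sobolev regularity and embeddings, the theory of classical solutions, and the smoothing of $\nu$ and $g$.

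Several devices are borrowed. Modifying the fundamental solution is the classical parametrix method; Silvestre \cite{S} uses a version of it for $L$. Testing with a concave function of $\G[1]$ comes from \cite{CV2,CV}, where a power is used; we use a truncation. Our positivity step is the usual proof of the domination principle of potential theory (see \cite{La}). Truncating $g$ while keeping the datum fixed, and comparing a solution with those of the truncated problems, appear in \cite{BMP,AOP}. The invariant ball in the source case follows \cite{BGV,CV}.

Section 2 contains the linear facts and the interior estimate. Theorems \ref{T1} and \ref{T2} are proved in Section 3. Section 4 proves Theorem \ref{T3} and is not needed for existence.

\section{Preliminaries}

Functions on $\Omega$ are extended by zero, and $\norm\cdot_q$ is the norm of $L^q(\Omega)$. For $v\in L^1(\R^N)+L^\infty(\R^N)$, equations and inequalities for $Lv$ in an open set $D$ refer to the distribution $\varphi\mapsto\int_{\R^N}vL\varphi\,dx$, $\varphi\in C_c^\infty(D)$. We write $v_\delta$ for the convolution of $v$ with a nonnegative radial mollifier supported in $B_\delta(0)$.

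\subsection{The linear problem}

Let $\Gamma(x)=c_0|x|^{2\alpha-N}$ be the fundamental solution of $L$. We use the following standard facts; see \cite{CS}, \cite{RS} and \cite[Section 2.2]{CV2}.\medskip

\noindent(L1) The kernel $G$ is symmetric, $0\le G(x,y)\le\Gamma(x-y)$, and $G(x,y)/\Gamma(x-y)\to1$ as $x\to y\in\Omega$. The potential $\G[\nu]$ is lower semicontinuous in $\R^N$ if $\nu\ge0$, and $\G[f]$ is continuous in $\R^N$ if $f\in L^\infty(\Omega)$.\smallskip

\noindent(L2) The function $\eta=\G[1]$ belongs to $\X\cap C^\infty(\Omega)$, solves $L\eta=1$ in $\Omega$, and satisfies $C^{-1}\rho^\alpha\le\eta\le C\rho^\alpha$.\smallskip

\noindent(L3) For $\mu\in\M(\Omega,\rho^\alpha)$, the potential $\G[\mu]$ is the only $u\in L^1(\Omega)$ such that $\int_\Omega uL\xi\,dx=\int_\Omega\xi\,d\mu$ for all $\xi\in\X$.\medskip

\noindent By (L3), the identity defining a weak solution is equivalent to $u=\G[\nu-\epsilon g(|\nabla u|)]$. By Fubini's theorem,
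\begin{equation}\label{L1}
\norm{\G[\mu]}_1\le\int_\Omega\eta\,d|\mu|.
\end{equation}
We also need the minimum principle of \cite{S}, whose short proof we include.

\begin{lemma}\label{min}
Let $D$ be open and bounded, and let $v:\R^N\to(-\infty,\infty]$ be integrable and lower semicontinuous. If $Lv\ge0$ in $D$ and $v\ge0$ in $D^c$, then $v\ge0$ a.e.
\end{lemma}
{\it Proof.} Suppose that $v<m<0$ on a set of positive measure. The set $\{v\le m\}$ is a compact subset of $D$. For small $\delta$, the nonconstant function $v_\delta$ attains a global minimum, smaller than $m$, at a point $x$ within distance $\delta$ of this set. Thus $Lv_\delta(x)<0$. But $\bar B_\delta(x)\subset D$ for small $\delta$, so $Lv_\delta(x)\ge0$.\eop

\subsection{An interior Marcinkiewicz estimate}

\begin{proposition}\label{int}
(i) Suppose that $u\in L^1(\Omega)$ and that $Lu=\mu$ in $\Omega$ for a Radon measure $\mu$. Then $u\in W^{1,1}_{loc}(\Omega)$. For each compact $K\subset\Omega$ there are a compact $K'\subset\Omega$ and $C>0$, independent of $u$, such that
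\begin{equation}\label{weak}
\big|\{x\in K:|\nabla u|>t\}\big|\le C\big(\norm u_1+|\mu|(K')\big)^{p^*}t^{-p^*},\qquad t>0.
\end{equation}
(ii) $\G$ maps bounded subsets of $\M(\Omega,\rho^\alpha)$ to relatively compact subsets of $W^{1,1}_{loc}(\Omega)$.
\end{proposition}
{\it Proof.} Take $r>0$ with $\rho>2r$ on $K$, and let $K'=\{\rho\ge r\}$. Choose a radial $\chi\in C_c^\infty(B_r(0))$ equal to $1$ near $0$, and set
$$E=\chi\Gamma,\qquad R=L\big[(1-\chi)\Gamma\big].$$
Then $LE=\delta_0-R$. The function $R$ is smooth and bounded with all its derivatives, because $(1-\chi)\Gamma$ is. Testing $Lu=\mu$ with $E*\varphi$, where $\varphi\in C_c^\infty(\{\rho>2r\})$, gives
\begin{equation}\label{rep}
u=E*(\one_{K'}\mu)+R*u\qquad\text{a.e. in }\{\rho>2r\}.
\end{equation}
Only the values of the kernels on the ball $|z|\le\mathrm{diam}\,\Omega$ enter this formula. On that ball,
$$|\nabla E(z)|+|\nabla R(z)|\le C_1|z|^{2\alpha-1-N}=C_1|z|^{-N/p^*},$$
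and both kernels belong to $W^{1,1}$ since $\alpha>1/2$. As $r$ is arbitrarily small, $u\in W^{1,1}_{loc}(\Omega)$.

By the Riesz--Kolmogorov criterion, convolution with a fixed integrable function sends a bounded set of measures to a relatively compact subset of $L^1_{loc}$. Together with (\ref{rep}) and (\ref{L1}), this proves (ii).

Finally, $|\nabla u|\le C_1|\cdot|^{-N/p^*}*\sigma$ on $K$, where $\sigma=\one_{K'}|\mu|+|u|\,dx$. Let $m$ be the mass of $\sigma$, which we may assume positive, and define $d$ by $C_1md^{-N/p^*}=t/2$. The part $|z|\ge d$ of the kernel contributes at most $t/2$ at each point. The part $|z|<d$ contributes a function whose integral is at most $Ctd^N$. By Chebyshev's inequality, the set in (\ref{weak}) has measure at most $2Cd^N=C'(m/t)^{p^*}$.\eop

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{The absorption case}

{\it Proof of Theorem \ref{T1}. Step 1. A truncated problem.} Fix $n\ge1$. On the closed convex set $\mathcal C=\{f\in L^1(\Omega):0\le f\le n\}$ define
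$$Tf=\min\Big\{n,\ g\big(|\nabla(\G[\nu-f])^+|\big)\Big\}\in\mathcal C.$$
Let $\{f_k\}\subset\mathcal C$. By Proposition \ref{int}, a subsequence of $\G[\nu-f_k]$ converges in $W^{1,1}_{loc}(\Omega)$, and the map $v\mapsto v^+$ is continuous on that space. So a further subsequence of $Tf_k$ converges a.e., hence in $L^1(\Omega)$. If $f_k\to f$ in $L^1(\Omega)$, the limit is $Tf$, by (\ref{L1}). Thus $T$ is continuous with relatively compact range, and Schauder's theorem gives a fixed point $f_n$. Put $u_n=\G[\nu]-\G[f_n]$.\smallskip

\noindent{\it Step 2. Positivity.} By (L1), the set $U=\{u_n>0\}$ is open. Since $g(0)=0$ and $\nabla u_n^+=0$ a.e. outside $U$, we have $f_n=0$ a.e. outside $U$. For a compact $F\subset U$, let
$$v=\G[\nu]-\G[\one_Ff_n]\ge u_n.$$
This function is lower semicontinuous, it is nonnegative on $F\cup\Omega^c$, and $Lv=\nu\ge0$ in $\Omega\setminus F$. Lemma \ref{min} gives $v\ge0$ a.e. Letting $F$ increase to $U$, we obtain $u_n\ge0$ a.e. Therefore
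\begin{equation}\label{appr}
0\le u_n\le\G[\nu],\qquad f_n=\min\{n,g(|\nabla u_n|)\}\qquad\text{a.e. in }\Omega.
\end{equation}

\noindent{\it Step 3. The absorption near the boundary.} Given $\delta>0$, choose a smooth, nondecreasing, concave function $\Phi\le2\delta$ with $\Phi(t)=t$ for $t\le\delta$. The function $\xi=\Phi(\eta)$ lies in $\X$, because $\xi-\eta\in C_c^\infty(\Omega)$. Concavity gives $\xi(x)-\xi(z)\ge\Phi'(\eta(x))(\eta(x)-\eta(z))$, so $L\xi\ge\Phi'(\eta)L\eta\ge0$ in $\Omega$. As $u_n\ge0$, (L3) yields $\int f_n\xi\,dx\le\int\xi\,d\nu$. Hence
\begin{equation}\label{tight}
\int_{\{\eta\le\delta\}}f_n\eta\,dx\le\int_\Omega\min\{\eta,2\delta\}\,d\nu.
\end{equation}
The right-hand side does not depend on $n$, and it tends to $0$ with $\delta$ by dominated convergence.\smallskip

\noindent{\it Step 4. Convergence.} Taking $\delta=\max\eta$ in (\ref{tight}) shows that $\{\nu-f_n\}$ is bounded in $\M(\Omega,\rho^\alpha)$. By Proposition \ref{int}, along a subsequence, $u_n\to u$ in $W^{1,1}_{loc}(\Omega)$ and $f_n\to f:=g(|\nabla u|)$ a.e.

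Fix $\delta>0$, and let $A$ be a measurable subset of the compact set $K=\{\eta\ge\delta\}$. Splitting $A$ according to the dyadic size of $|\nabla u_n|$ and using (\ref{weak}), we get for every $k\ge0$
$$\int_Af_n\,dx\le\tilde g(2^k)|A|+C\sum_{j\ge k}\tilde g(2^{j+1})2^{-jp^*},$$
with $C$ independent of $n$, $k$ and $A$. The series converges, by (\ref{H}) and the monotonicity of $\tilde g$. So $\{f_n\}$ is uniformly integrable on $K$, and $f_n\to f$ in $L^1(K)$ by Vitali's theorem.

By Fatou's lemma, $f$ also satisfies (\ref{tight}). Since $\delta$ is arbitrary, $f_n\to f$ in $L^1(\Omega,\eta\,dx)$. Now (\ref{L1}) gives $u=\G[\nu-f]$, so $u$ is a weak solution. The bounds $0\le u\le\G[\nu]$ follow from (\ref{appr}).\eop

\subsection{The source case}

Here the sign gives no control near $\partial\Omega$, and we use the kernel bounds of \cite{CS} and \cite[Corollary 3.3]{BKN}. With $d=|x-y|>0$, they read
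\begin{equation}\label{green}
\begin{aligned}
G(x,y)&\le Cd^{2\alpha-N}\min\{1,\rho(x)/d\}^\alpha\min\{1,\rho(y)/d\}^\alpha,\\
|\nabla_xG(x,y)|&\le C\,G(x,y)/\min\{d,\rho(x)\}.
\end{aligned}
\end{equation}

\noindent{\it Proof of Theorem \ref{T2}. Step 1. A global gradient bound.} Fix $q$ with $\max\{1,p\}<q<p^*_\beta$. Since $\beta\le\alpha$, (\ref{green}) implies
$$|\nabla_xG(x,y)|\le C\rho(y)^\beta d^{-N/p^*_\beta}\max\{1,d/\rho(x)\}^{1-\alpha}.$$
We have $q<2$, so $\gamma:=(1-\alpha)q<1$. As $\partial\Omega$ is $C^2$, it follows that $\int_{\Omega\cap B_r(y)}\rho^{-\gamma}dx\le Cr^{N-\gamma}$. The integral of $|\nabla_xG(x,y)|^q$ over $\{x\in\Omega:r/2\le d<r\}$ is therefore at most $C\rho(y)^{\beta q}r^{N(1-q/p^*_\beta)}$. Summing over dyadic $r\le2\,\mathrm{diam}\,\Omega$ gives $\norm{\nabla_xG(\cdot,y)}_q\le C\rho(y)^\beta$. By Minkowski's inequality,
\begin{equation}\label{Lq}
\norm{\nabla\G[\mu]}_q\le C\norm\mu_{\M(\Omega,\rho^\beta)}.
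\end{equation}

\noindent{\it Step 2. The fixed point.} Let $m=\norm\nu_{\M(\Omega,\rho^\beta)}$. On $\mathcal C_\lambda=\{f\in L^1(\Omega):f\ge0,\ \norm f_1\le\lambda\}$ define $Tf=g(|\nabla\G[\nu+f]|)$. By (\ref{Lq}),
$$\norm{Tf}_1\le C\norm{Tf}_{q/p}\le C_0\big(c_1(m+\lambda)^p+\sigma_0\big),$$
where $C_0$ is independent of $c_1$, $\sigma_0$, $m$ and $\lambda$. In case (i), and in case (ii) with $C_0c_1<1$, the right-hand side is at most $\lambda$ for large $\lambda$. In case (iii), choose $\lambda>0$ with $C_0c_1(2\lambda)^p\le\lambda/2$; the same bound then holds if $m\le\lambda$ and $C_0\sigma_0\le\lambda/2$.

So $T(\mathcal C_\lambda)\subset\mathcal C_\lambda$. This range is uniformly integrable because $q/p>1$. The argument of Step 1 in Section 3.1, with Vitali's theorem for the passage from a.e. to $L^1$ convergence, shows that $T$ is continuous with relatively compact range. Schauder's theorem gives $f=Tf$, and $u=\G[\nu+f]\ge\G[\nu]$ is a weak solution.\eop

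\section{The case of a non-monotone absorption}

We now prove Theorem \ref{T3}. The idea is that a barrier with constant slope $s$ on the support of the datum absorbs any density up to about $g(s)$, however narrow the peak of $g$ at $s$ may be. Baire's theorem then produces one measure on which infinitely many peaks act.

We first recall Kato's inequality (compare \cite{CV2}). For $v\in L^1(\R^N)+L^\infty(\R^N)$ and $F\in L^1_{loc}(\Omega)$,
\begin{equation}\label{kato}
Lv\le F\ \text{ in }\Omega\quad\Longrightarrow\quad Lv^+\le\one_{\{v>0\}}F\ \text{ in }\Omega.
\end{equation}
Indeed, let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,0]$ and $\Phi'\le1$. Then $L\Phi(v_\delta)\le\Phi'(v_\delta)Lv_\delta\le\Phi'(v_\delta)F_\delta$ pointwise in $\{\rho>\delta\}$. Let $\delta\to0$, and then let $\Phi'$ increase to $\one_{(0,\infty)}$.

The next lemma is a variant of the comparison principle \cite[Theorem 3.1]{AP}. We prove it by the level set argument of \cite[Theorem 8.1]{GT}.

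\begin{lemma}\label{comp}
Let $v\in L^1(\Omega)\cap W^{1,1}_{loc}(\Omega)$. If $v\le A\eta$ and $Lv\le A|\nabla v|$ in $\Omega$ for some $A>0$, then $v\le0$ a.e.
\end{lemma}
{\it Proof.} Suppose that $M=\mathrm{ess\,sup}\,v>0$. For $M/2<k<M$, the function $w=(v-k)^+$ vanishes outside the compact set $K=\{A\eta\ge M/2\}$, and $b:=\norm{\nabla w}_1>0$.

The inequality $Lw\le A|\nabla w|$ holds in $\Omega$ by (\ref{kato}). It also holds in $\R^N\setminus K$, where the nonnegative function $w$ vanishes. So $\tau=A|\nabla w|-Lw$ is a nonnegative measure on $\R^N$. Test it with $\chi(x/j)$, where $\chi\in C_c^\infty(\R^N)$, $0\le\chi\le1$ and $\chi=1$ near $0$. Letting $j\to\infty$ gives $\tau(\R^N)\le Ab$. Thus $Lw$ is a measure of total variation at most $2Ab$. Moreover $\norm w_1\le Cb$ by Poincar\'e's inequality.

Since $\nabla w=0$ a.e. outside $Z_k=\{k<v<M\}$, estimate (\ref{weak}) yields
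$$b\le\int_0^\infty\min\big\{|Z_k|,\ C(b/t)^{p^*}\big\}\,dt=C'b\,|Z_k|^{1-1/p^*},$$
with $C'$ independent of $k$. This is impossible, because $|Z_k|\to0$ as $k\to M$.\eop

\noindent{\it Proof of Theorem \ref{T3}.} Fix a closed ball $B\subset\Omega$. Let $\mathcal P$ be the compact metrizable space of probability measures on $B$ with the weak$^*$ topology. Let $\mathcal H$ be the set of bounded Lipschitz functions $h$ on $\R_+$ with $0\le h\le g$. For $h\in\mathcal H$ and $\mu\in\mathcal P$, Theorem \ref{T1} provides a weak solution $S_h\mu$ of $Lu+h(|\nabla u|)=\mu$ with $0\le S_h\mu\le\G[\mu]$.\smallskip

\noindent{\it Step 1. Comparison.} Let $u$ be a weak solution with datum $\mu$ and absorption $g_1\ge h$. Then
$$v=u-S_h\mu=\G\big[h(|\nabla S_h\mu|)-g_1(|\nabla u|)\big]$$
satisfies $v\le(\sup h)\eta$ and $Lv\le\mathrm{Lip}(h)|\nabla v|$. By Lemma \ref{comp},
\begin{equation}\label{dom}
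u\le S_h\mu.
\end{equation}
Taking $g_1=h$ shows that $S_h\mu$ is the only weak solution of its problem.\smallskip

\noindent{\it Step 2. The map $\mu\mapsto\int_\Omega S_h\mu\,dx$ is continuous on $\mathcal P$.} Let $\mu_j\to\mu$ and $u_j=S_h\mu_j$. By Proposition \ref{int}, every subsequence has a further subsequence along which $u_j\to u$ in $W^{1,1}_{loc}(\Omega)$ and $\nabla u_j\to\nabla u$ a.e. For $\varphi\in L^\infty(\Omega)$ the function $\G[\varphi]$ is continuous, so
$$\int u_j\varphi\,dx=\int\G[\varphi]\,d\mu_j-\int\G[\varphi]\,h(|\nabla u_j|)\,dx\longrightarrow\int\varphi\,\G[\mu-h(|\nabla u|)]\,dx.$$
Compactly supported $\varphi$ give $u=\G[\mu-h(|\nabla u|)]$, and hence $u=S_h\mu$. The choice $\varphi=1$ proves the claim. Consequently the sets
$$\mathcal O_n=\Big\{\mu\in\mathcal P:\int_\Omega S_h\mu\,dx<\frac1n\ \text{ for some }h\in\mathcal H\Big\}$$
are open.\smallskip

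\noindent{\it Step 3. Each $\mathcal O_n$ is dense.} It suffices to approximate a finite sum $\mu_0=\sum m_i\delta_{a_i}\in\mathcal P$, where $m_i>0$ and the $a_i$ are distinct interior points of $B$. Fix $\kappa>0$ so small that $W=\kappa\G[\mu_0]$ has integral less than $1/n$. For small $r>0$ put
$$U_r=\bigcup_iB_r(a_i),\qquad s=2\kappa c_0r^{2\alpha-N-1}=2\kappa c_0r^{-N/p^*}.$$
The constants below do not depend on $r$. By (L1) there is $\theta\in(0,1)$ such that, for all small $r$,
$$W\le sr/2\ \text{ outside }U_r,\qquad W\ge5sr\ \text{ in }U_{\theta r}.$$
Take $\zeta\in C_c^\infty(B_2(0))$ with $|\zeta|\le2$ and $\zeta(x)=x_1$ in $B_1(0)$, and set
$$\ell(x)=sr\Big(3+\sum_i\zeta\Big(\frac{x-a_i}r\Big)\Big).$$
For small $r$ the balls $B_{2r}(a_i)$ are disjoint and lie in $B$. Then $sr\le\ell\le5sr$, $|\nabla\ell|=s$ in $U_r$, and $|L\ell|\le Csr^{1-2\alpha}=C'r^{-N}$. In particular, the set $V=\{\ell\le W\}$ satisfies $U_{\theta r}\subset V\subset U_r$.

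Let $\mu_r\in\mathcal P$ be obtained by spreading each mass $m_i$ uniformly over $B_{\theta r}(a_i)$. Its density vanishes outside $V$, and
$$\norm{\mu_r}_\infty+\norm{L\ell}_\infty\le Cr^{-N}=C_2s^{p^*}.$$
By the hypothesis on $g$, there are arbitrarily small $r$ for which $g(s)>C_2s^{p^*}$. For such an $r$, the continuity of $g$ gives a narrow tent function $h\in\mathcal H$ with $h(s)=C_2s^{p^*}$.

Now consider
$$\psi=\min\{\ell,W\}=\ell-(\ell-W)^+,$$
which is nonnegative and vanishes outside $\Omega$. Since $L(\ell-W)\le L\ell$ in $\Omega$, (\ref{kato}) gives $L\psi\ge\one_VL\ell$. Also $|\nabla\psi|=s$ a.e. in $V$. Hence
$$L\psi+h(|\nabla\psi|)\ge\one_V\big(L\ell+h(s)\big)\ge\mu_r\qquad\text{in }\Omega.$$
So $v=S_h\mu_r-\psi$ satisfies $Lv\le\mathrm{Lip}(h)|\nabla v|$ and $v\le\G[\mu_r]\le\norm{\mu_r}_\infty\eta$. Lemma \ref{comp} gives $S_h\mu_r\le\psi\le W$, and therefore $\mu_r\in\mathcal O_n$. Since $\mu_r\to\mu_0$ as $r\to0$, the set $\mathcal O_n$ is dense.\smallskip

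\noindent{\it Step 4. Conclusion.} By Baire's theorem there is $\nu\in\bigcap_n\mathcal O_n$. Suppose that $u\ge0$ is a weak solution of (\ref{P}) with this datum. By (\ref{dom}) with $g_1=g$, we have $\int_\Omega u\,dx<1/n$ for every $n$, so $u=0$. Since $g(0)=0$, the equation forces $\nu=0$, whereas $\nu$ has mass $1$.\eop

\end{document}
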